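# Generic solutions of linear systems at the slice-rank threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauermann proved that a subset of $\mathbb F_p^n$ with no distinct-variable solution to a balanced system of $m$ equations in $k\ge 3m$ variables, with nonzero maximal minors, is exponentially small. She asked whether Tao's slice-rank constant is a valid base for this bound. Gijswijt extended the qualitative statement to generic solutions and $k\ge 2m+1$. We prove that Tao's constant is valid, even for generic solutions, when $k\in\{2m+1,2m+2\}$. For every $k\geq 2m+1$ we show that if Tao's bound is $N^{1-\delta}$, where $N$ is the size of the space, then sets without generic solutions have size at most $N^{1-\delta/(m+\delta)+o(1)}$. Over general finite fields this exponent is sharp in the limit $\delta\to1$. We also obtain Tao's constant for all cyclically invariant systems in $p\ge 2m+1$ variables.

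## 1. Introduction

Let $q$ be a power of a prime $p$, let $G=\mathbb F_q^n$, and put $N=q^n$. Throughout, $M$ is an $m\times k$ matrix over $\mathbb F_q$ of rank $m\ge1$ which is *balanced*: each row sums to zero. A *solution* is a tuple $x\in G^k$ with $Mx=0$.

- A solution $x$ is *generic* if every $c\in\mathbb F_q^k$ with $\sum c_i=0$ and $\sum c_ix_i=0$ lies in the row space of $M$.
- $M$ is *MDS* if all its $m\times m$ minors are nonzero.
- For $\sigma\in\{1,2\}$, $M$ is *$\sigma$-tame* if, for every $r\ge1$, any $r$ independent equations implied by the system together involve at least $2r+\sigma$ variables. For $\sigma=1$ this is Gijswijt's notion of a tame matrix.

A tame system does not imply $x_i=x_j$ for any $i\neq j$, so its generic solutions have distinct entries. An MDS matrix with $k\ge 2m+\sigma$ is $\sigma$-tame, because $r$ independent implied equations involve at least $k-m+r$ variables.

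For $k\ge2m+1$, define $\delta(m,k)\in(0,1)$, which also depends on $p$, by
$$
p^{1-\delta(m,k)}=\Gamma_{p,m,k}:=\min_{0<z\le1}\frac{1+z+\dots+z^{p-1}}{z^{(p-1)m/k}} .
$$
We say that a bound $O(N^{1-\eta})$ has *saving* $\eta$.

### Previous results

Tao's slice-rank method [T], building on [CLP, EG], gives saving $\delta(m,k)$ for sets all of whose solutions are constant. For distinct or generic solutions, the following was known.

1. **Sauermann [S2]** proved the bound $C(\Gamma^*_{p,m,k})^n$, with $\Gamma^*_{p,m,k}<p$, for sets without distinct-variable solutions to an MDS system over $\mathbb F_p$ with $k\ge3m$. The recursions in her proof give a saving smaller than $(k-1)^{-mk}$. She asked whether one can take $\Gamma^*_{p,m,k}=\Gamma_{p,m,k}$, and noted that this was open even for $m=1$.

2. **Gijswijt [G]** proved a positive saving for generic solutions of every tame system. This includes MDS systems with $k\ge 2m+1$ and the systems treated in [DG]. His theorem does not specify the saving, which comes from an induction on affine rank with a supersaturation step at each rank.

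3. For an arbitrary **single equation** over $\mathbb F_p$, $p\ge5$, Sauermann [S1, Theorem 5.1] obtained saving $\delta(1,k)/2$ for distinct solutions.

Better bounds are known for special equations. See [FY] for symmetric equations, and [SZ] and the recent work of Han and Zhang [HZ] for the Erdős–Ginzburg–Ziv equation $x_1+\dots+x_p=0$.

### New results

**Theorem 1.** *Let $M$ be $\sigma$-tame, where $\sigma\in\{1,2\}$. If $A\subseteq G$ contains no generic solution, then*
$$|A|\le C_{q,k}\,N^{1-\delta(m,\,2m+\sigma)} .$$
*In particular, for MDS systems over $\mathbb F_p$ with $k\in\{2m+1,2m+2\}$ we have $|A|\le C_{p,k}(\Gamma_{p,m,k})^n$.*

So for these $k$, and all $m$ and $p$, demanding a generic solution costs only a constant factor in Tao's bound. The case $\sigma=1$ is an explicit form of Gijswijt's theorem, with an exponent independent of $k$.

**Theorem 2.** *Let $M$ be MDS with $k\ge2m+1$, let $\delta=\delta(m,k)$, and let $\varepsilon>0$. If $A\subseteq G$ contains no generic solution, then*
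$$|A|\le C_{q,k,\varepsilon}\,N^{1-\frac{\delta}{m+\delta}+\varepsilon}.$$

For $m=1$ this improves the saving $\delta/2$ to $\delta/(1+\delta)-\varepsilon$, and strengthens "distinct" to "generic".

**Corollary 3.** *In Sauermann's theorem, even with generic solutions, one may take*

* *(a) $\Gamma^*_{p,m,k}=p\cdot\exp\bigl(-\tfrac1{18(m+1)}\bigr)$ for all $k\ge 3m$;*
* *(b) $\Gamma^*_{p,1,k}=\Gamma_{p,1,k}\cdot\exp\bigl((\ln k)^2/\ln p\bigr)$ for all $k\ge3$.*

Part (b) answers her question for single equations up to a factor $1+o(1)$ in the base, as $p\to\infty$ with $k$ fixed.

Over general finite fields, some loss relative to Tao's bound is unavoidable.

**Proposition 4.** *Let $2m+1\le k\le p+1$ and $q=p^{m+1}$. There is a balanced $m\times k$ MDS matrix over $\mathbb F_q$ and, for every $n$, a set of size $N^{1-1/(m+1)}$ with no distinct-variable solution.*

Fix $m$ and let $k=p\to\infty$. Then $\delta\to1$ by (6.3) below, so the exponents in Theorem 2 and Proposition 4 have the same limit. Tao's exponent $1-\delta$ tends to $0$ here, so the analogue of Sauermann's question over arbitrary finite fields has a negative answer.

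Cyclic symmetry removes the loss.

**Theorem 5.** *Let $k=p\ge 2m+1$, and suppose that the solution set is invariant under cyclic shifts of the variables. Then every $A\subseteq G$ with $|A|\ge 2p\,N^{1-\delta(m,p)}$ contains a solution with distinct entries.*

For example, by (6.3), every subset of $\mathbb F_p^n$ of size at least $2p\,(e(m+1))^n$ contains distinct vectors $x_i$, $i\in\mathbb F_p$, with $\sum_i i^jx_i=0$ for $0\le j<m$. The case $m=1$ is the Erdős–Ginzburg–Ziv equation treated in [HZ], and we claim novelty only for $m\ge2$.

We do not settle Sauermann's exact question for general coefficients over prime fields when $k\ge 2m+3$.

### Method and credit

The main new tool is Lemma 8. It says that, on suitable subsets, the solutions greatly outnumber their partial sums.

Bounding the rank of a matrix indexed by tuples of variables is an idea of Gijswijt [G]. Section 3 adapts Sauermann's deletion and swapping arguments [S1, S2]. Random subspaces are used as in [FL, S2]. Disjoint blocks whose affine hulls meet, which are close to our disjoint spanning sets, appear in [HZ].

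We use the **matroid union theorem** [Sch, Chapter 42]: in a matroid with ground set $E$ and rank function $\rho$, the largest union of $t$ independent sets has size
$$\min_{F\subseteq E}\bigl(|E\setminus F|+t\rho(F)\bigr).$$

For a set of indices $I$, we write $y_I=(y_i)_{i\in I}$, and $M_I$ for the corresponding columns of $M$. We call $M_Iy_I\in G^m$ a *partial sum*.

## 2. Solutions outnumber their partial sums

Fix an integer $h\ge 2m+1$ and an $\mathbb F_q$-subspace $V\le G$. Write $|V|=p^u$ and put $D=(p-1)um/h$.

For a coset $X$ of $V$, let $\mathcal P(X)$ be the space of functions $X\to\mathbb F_p$ given by polynomials of degree at most $D$ in affine $\mathbb F_p$-coordinates. This space does not depend on the choice of coordinates. For $0<z\le 1$, the number of monomials of degree at most $D$ with all exponents below $p$ is at most $z^{-D}(1+z+\dots+z^{p-1})^u$. Hence
$$\dim\mathcal P(X)\le |V|^{1-\delta(m,h)}.\tag{2.1}$$

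For $B\subseteq X$, put
$$U(B)=\Bigl\{f:B\to\mathbb F_p\ :\ \sum_{a\in B}f(a)P(a)=0\text{ for all }P\in\mathcal P(X)\Bigr\}.$$
The next lemma is the standard polynomial argument of [CLP, EG, T] in dual form.

**Lemma 6.** *Let each of $B_1,\dots,B_h$ lie in a coset of $V$. Let $M'$ be any $m\times h$ matrix over $\mathbb F_q$, let $b\in G^m$, and put*
$$\Omega=\{y\in B_1\times\dots\times B_h: M'y=b\}.$$
*Then for all $f_i\in U(B_i)$,*
$$\sum_{y\in\Omega}\prod_{i=1}^hf_i(y_i)=0 .$$

*Proof.* We may assume $\Omega\neq\emptyset$. After translating by an element of $\Omega$, we may assume $B_i\subseteq V$ and $b=0$. On $V^h$, the condition $M'y=0$ consists of $um$ linear equations $\ell_j(y)=0$ over $\mathbb F_p$. Its indicator $\prod_j(1-\ell_j^{p-1})$ has degree at most $hD$. Each monomial of this polynomial has degree at most $D$ in some $y_i$, and so contributes zero to the sum. ∎

Associate to each $a\in X$ the functional $P\mapsto P(a)$ on $\mathcal P(X)$. These functionals define a linear matroid on $X$, whose rank is bounded by (2.1). Call a nonempty set $B\subseteq X$ **$t$-fold** if it has $t$ pairwise disjoint subsets, each of which spans $B$ in this matroid.

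**Lemma 7.** *For every $Y\subseteq X$, fewer than $t|V|^{1-\delta(m,h)}$ elements of $Y$ lie in no $t$-fold subset of $Y$.*

*Proof.* Let $Y'$ be the set of these elements, and let $\rho$ be the rank function. If the claim fails, then $Y'\neq\emptyset$ and $|Y'|\ge t\rho(Y')$. Choose a minimal nonempty $B\subseteq Y'$ with $|B|\ge t\rho(B)$.

Every proper subset $F$ of $B$ has $|F|\le t\rho(F)$. Hence $|B\setminus F|+t\rho(F)\ge t\rho(B)$ for all $F\subseteq B$. By the matroid union theorem, $B$ has $t$ disjoint bases. So $B$ is $t$-fold, which contradicts $B\subseteq Y'$. ∎

**Lemma 8.** *In Lemma 6, suppose that every $B_i$ is $t$-fold. Then for every $I\subseteq[h]$,*
$$\bigl|\{M'_Iy_I:y\in\Omega\}\bigr|\le\frac{2h}{t}\,|\Omega| .$$

*Proof.* For each $i$, choose among the $t$ disjoint spanning subsets of $B_i$ a set $R_i$ such that at most $|\Omega|/t$ members $y$ of $\Omega$ have $y_i\in R_i$. Put $B_i'=B_i\setminus R_i$ and
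$$\Omega_0=\Omega\cap\prod_iB_i',\qquad\Omega_1=\Omega\setminus\Omega_0 .$$
Then $|\Omega_1|\le h|\Omega|/t$.

Since $R_i$ spans $B_i$, for each $a\in B_i'$ there is $f_{i,a}\in U(B_i)$ which equals $1$ at $a$ and $0$ on $B_i'\setminus\{a\}$. For every $(a_1,\dots,a_h)\in\prod_iB_i'$, Lemma 6 gives
$$1_{\Omega_0}(a_1,\dots,a_h)=-\sum_{y\in\Omega_1}\prod_{i=1}^hf_{i,a_i}(y_i).$$

View both sides as matrices with rows indexed by $a_I$ and columns by $a_{[h]\setminus I}$. Each summand on the right has rank at most one. So the matrix on the left has rank at most $|\Omega_1|$.

Now choose one member of $\Omega_0$ for each value of $M_I'y_I$ that occurs on $\Omega_0$. The row of one chosen member and the column of another do not form a solution, because their partial sums differ. These rows and columns therefore form an identity submatrix. Hence at most $|\Omega_1|$ partial sums occur on $\Omega_0$. At most $|\Omega_1|$ more occur on $\Omega_1$. ∎

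## 3. One extra equation

Call two solutions *disjoint* if no vector is an entry of both.

**Lemma 9.** *Suppose that $A\ne\emptyset$ contains no generic solution. Then there are a family $\mathcal X\subseteq A^k$ of at least $|A|/(2k^2q^{k^2})$ pairwise disjoint solutions, and a vector $c\in\mathbb F_q^k$ outside the row space of $M$ with $\sum c_i=0$, such that the following holds. If $A_i=\{x_i:x\in\mathcal X\}$, then every solution $y\in A_1\times\dots\times A_k$ satisfies $\sum c_iy_i=0$.*

*Proof.* For a $k$-tuple $y$, let $\dim y$ be the dimension of its affine span. The space
$$\operatorname{Rel}(y)=\Bigl\{c:\sum c_i=0,\ \sum c_iy_i=0\Bigr\}$$
has dimension $k-1-\dim y$. So every solution in $A$ has dimension at most $k-m-2$.

For $\ell=k-m-2,\dots,1,0$ in turn, choose a maximal family of disjoint solutions of dimension $\ell$ in the current set, and delete all their entries. At the start of step $\ell$, the current set contains no solution of dimension greater than $\ell$. At the end it is empty, because constant tuples are solutions. Hence, for some $\ell$, the chosen family has at least $|A|/k^2$ members.

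Let $\varphi:G\to\mathbb F_q^k$ be a uniformly random linear map, applied to tuples entrywise. It kills a given nonzero vector with probability $q^{-k}$. So each member $x$ of the family has $\dim\varphi(x)=\ell$ with probability at least $1-q^{\ell-k}\ge1/2$. By averaging and pigeonholing, there are $\varphi$, a tuple $w\in(\mathbb F_q^k)^k$ of dimension $\ell$, and a subfamily $\mathcal X$ of the stated size with $\varphi(x)=w$ for all $x\in\mathcal X$.

Every solution $y\in\prod A_i$ has $\varphi(y)=w$, so $\operatorname{Rel}(y)\subseteq\operatorname{Rel}(w)$. It also has $\dim y\le\ell$, so these two spaces are equal. Finally, $\dim\operatorname{Rel}(w)=k-1-\ell>m$, so we can choose $c\in\operatorname{Rel}(w)$ outside the row space of $M$. ∎

Keep this notation through Section 5, and let $\mathcal Y$ be the set of all solutions in $\prod A_i$. Each map $x\mapsto x_i$ is a bijection from $\mathcal X$ to $A_i$.

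Let $M^+$ be $M$ with the row $c$ appended. It is balanced and has rank $m+1$. Call $I\subseteq[k]$ *independent* if the columns of $M_I^+$ are linearly independent, and a *basis* if in addition $|I|=m+1$.

**Lemma 10.** *If $I$ is independent, $y,y'\in\mathcal Y$, and $M_Iy_I=M_Iy_I'$, then $y_I=y_I'$.*

*Proof.* Replacing $y_I$ by $y'_I$ in $y$ gives a member of $\mathcal Y$. Both it and $y$ satisfy the extra equation. Subtracting gives $M_I^+(y_I-y_I')=0$. ∎

## 4. Proof of Theorem 1

Put $h=2m+\sigma$. We first check that
$$k-|F|+2\operatorname{rank}M_F^+\ge h\qquad\text{for all }F\subseteq[k].$$

- Suppose $\operatorname{rank}M_F=m-r$ with $r\ge1$. Then $r$ independent implied equations avoid the variables in $F$. Tameness gives $k-|F|\ge2r+\sigma$, and the inequality follows.
- Suppose $\operatorname{rank}M_F=m$ and $|F|\le k-2$. Then the left side is at least $2m+2$.
- Suppose $|F|\ge k-1$. The columns of $M^+$ sum to zero, so $\operatorname{rank}M_F^+=m+1$. The left side is again at least $2m+2$.

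By the matroid union theorem, there are disjoint independent sets $I,J$ whose union $Q$ has size $h$.

Use Section 2 with $V=G$ and $t=2h+1$. Suppose that $|\mathcal X|\ge htN^{1-\delta(m,h)}$. By Lemma 7, there is $x\in\mathcal X$ such that, for every $i\in Q$, the entry $x_i$ lies in a $t$-fold set $B_i\subseteq A_i$. Put
$$\Omega=\Bigl\{y\in\prod_{i\in Q}B_i:\ M_Qy=M_Qx_Q\Bigr\}.$$
This set contains $x_Q$. Each of its members extends to a member of $\mathcal Y$ by using the entries of $x$ outside $Q$.

On $\Omega$, the partial sum $M_Iy_I$ determines $M_Jy_J$. By Lemma 10 it therefore determines both $y_I$ and $y_J$. So there are exactly $|\Omega|$ such partial sums, and Lemma 8 gives
$$|\Omega|\le\frac{2h}{2h+1}|\Omega| ,$$
a contradiction. Thus $|\mathcal X|<htN^{1-\delta(m,h)}$, and Lemma 9 gives the theorem. ∎

## 5. Proof of Theorem 2

Put $\beta=m/(m+\delta)$ and $\mu=|\mathcal X|$. By Lemma 9, it suffices to derive a contradiction from $\mu\ge N^{\beta+\varepsilon}$ when $N$ is large. Fix the constants
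$$L=\lceil (k+1)/\varepsilon\rceil,\qquad s=2k+mL,\qquad K=q^{ks},\qquad t=k2^{k+2}K.$$
Implied constants below depend only on $q,k,\varepsilon$. Since $M$ is MDS, every set of at most $m$ indices is independent.

The plan is to pass to cosets of a random subspace in which certain chains of tuples do not occur, and then to construct such a chain using Lemma 8.

**Step 1: bounding degrees.** For a basis $I$, let $E_I=\{y_I:y\in\mathcal Y\}$. Lemma 10 gives $|E_I|\le N^m$. Put
$$\Delta=k2^{k+1}N^m/\mu .$$
Discard $x\in\mathcal X$ if, for some basis $I$ and some $i\in I$, more than $\Delta$ tuples of $E_I$ have $i$-th entry $x_i$. Each pair $(I,i)$ accounts for at most $N^m/\Delta$ discarded members. So at least $\mu/2$ members remain.

Redefine $\mathcal X$, $A_i$, $\mathcal Y$ and $E_I$ using only the remaining members. Now every vector is the $i$-th entry of at most $\Delta$ tuples of $E_I$.

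**Step 2: counting chains.** Let $S\le G$ be a subspace. A *link from $S$* consists of a basis $I$, an index $i\in I$, and a tuple $y_I\in E_I$, such that $y_i\in S$ and the other $m$ entries are linearly independent modulo $S$. There are at most $k2^k|S|\Delta$ links from $S$.

For $x\in\mathcal X$, a *chain for $x$* consists of a tuple $y^0\in G^k$ followed by $L$ links, as follows. Let $S_0$ be the span of the entries of $x$ and $y^0$. The $j$-th link is a link from $S_{j-1}$, and $S_j$ is the span of $S_{j-1}$ and the entries of that link. All these subspaces have dimension at most $s$. Hence there are $O(N^k\Delta^L)$ chains for $x$.

Say that a subspace $V$ *captures* the chain if each of its links $y_I$ satisfies $y_l-x_l\in V$ for all $l\in I$.

**Step 3: a random subspace.** Let $W$ be the largest power of $q$ not exceeding $N^{1/(m+\delta)}$. Then
$$W^m\le N^\beta,\qquad NW^{-\delta}\le qN^\beta .$$
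Choose $x\in\mathcal X$ and a subspace $V\le G$ of size $W$ uniformly and independently.

Any $j$ given linearly independent vectors all lie in $V$ with probability at most $(W/N)^j$. Since the entries of $x$ lie in $S_0$, capturing a given chain requires $V$ to contain $mL$ specified linearly independent vectors. So the expected number of captured chains for $x$ is
$$O\bigl(N^k\Delta^L(W/N)^{mL}\bigr)=O\bigl(N^k(W^m/\mu)^L\bigr)=O(N^{k-\varepsilon L})=o(1).$$

Next use Section 2 with this $V$ and $h=k$, and apply Lemma 7 in each of the $N/W$ cosets. For each $V$ and $i$, at most $tNW^{-\delta}\le tqN^\beta$ elements $a\in A_i$ lie in no $t$-fold subset of $A_i\cap(a+V)$. The entry $x_i$ is such an element with probability $O(N^{-\varepsilon})$.

For large $N$ we can therefore fix $x$ and $V$ such that:

1. $V$ captures no chain for $x$;
2. each $x_i$ lies in a $t$-fold set $B_i\subseteq A_i\cap(x_i+V)$.

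**Step 4: solutions with many neighbours.** Let $\Omega\subseteq\mathcal Y$ be the set of solutions in $\prod B_i$. It contains $x$. For $|I|\le m$, the partial sum $M_Iy_I$ determines $y_I$. So by Lemma 8, $y_I$ takes at most $2k|\Omega|/t$ values on $\Omega$.

Repeat the following operation for as long as possible. If, for some $I$ with $|I|\le m$, a value of $y_I$ is taken by at least one but fewer than $K$ remaining members of $\Omega$, delete those members. Each pair of a set $I$ and a value is used at most once. So at most
$$K\cdot2^k\cdot2k|\Omega|/t=|\Omega|/2$$
members are deleted. We obtain a nonempty $\Omega'\subseteq\Omega$ with the following property.

$(\ast)$ *If $y\in\Omega'$ and $|I|\le m$, then at least $K$ members of $\Omega'$ agree with $y$ on $I$.*

**Step 5: constructing a captured chain.** Choose $y^0\in\Omega'$. Let $S$ be any subspace of dimension at most $s-m$ that contains the entries of $y^0$. We claim that some $y\in\Omega'$ has a subtuple which gives a link from $S$.

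We first find $y\in\Omega'$ and an $m$-element set $J\subseteq[k]\setminus\{1\}$ such that $y_1\in S$ and the entries of $y_J$ are independent modulo $S$. Start with $y=y^0$ and $J=\emptyset$. Suppose $|J|<m$. Fewer than $K$ tuples in $G^k$ have all their entries in $S+\operatorname{span}(y_J)$. By $(\ast)$, some $y'\in\Omega'$ agrees with $y$ on $J\cup\{1\}$ and has an entry outside this subspace. Replace $y$ by $y'$, and add the index of that entry to $J$. After $m$ repetitions we have the required $y$ and $J$.

If $J\cup\{1\}$ is a basis, it gives a link with $i=1$.

Otherwise, column $1$ of $M^+$ lies in the $m$-dimensional span $H$ of the columns indexed by $J$. Choose an index $j$ whose column is outside $H$. There are two cases.

- If $y_j\in S$, then the basis $J\cup\{j\}$ gives a link with $i=j$.
- If $y_j\notin S$, then by the exchange lemma there is $l\in J$ such that the entries of $y$ indexed by $(J\setminus\{l\})\cup\{j\}$ are independent modulo $S$. The $m$ columns indexed by $(J\setminus\{l\})\cup\{1\}$ are independent and lie in $H$. So $(J\setminus\{l\})\cup\{1,j\}$ is a basis, and it gives a link with $i=1$.

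This proves the claim. Applying it successively to $S_0,\dots,S_{L-1}$ produces a chain for $x$. All its links come from $\Omega'\subseteq\prod_i(x_i+V)$, so $V$ captures it. This contradicts Step 3. ∎

## 6. Explicit constants and sharpness

We need three estimates:
$$\delta(m,k)\ln p\ \ge\ 2\Bigl(\frac12-\frac mk\Bigr)^2,\tag{6.1}$$
$$\delta(1,k)\ln p\ \le\ \ln k,\tag{6.2}$$
$$\Gamma_{p,m,p}<e(m+1).\tag{6.3}$$

For (6.1), put $\tau=\frac12-\frac mk$ and take $z=\exp(-4\tau/(p-1))$. Apply Hoeffding's lemma to the uniform distribution on $\{0,\frac1{p-1},\dots,1\}$. It gives $\Gamma_{p,m,k}/p\le\exp(-4\tau^2+2\tau^2)$.

For (6.2), note that $z^{i-(p-1)/k}\ge1$ for each of the $\lceil p/k\rceil$ integers $0\le i\le(p-1)/k$. Thus $\Gamma_{p,1,k}\ge p/k$.

For (6.3), take $z=m/(m+1)$. The numerator is less than $m+1$, and the denominator is at least $z^m>1/e$.

*Proof of Corollary 3.* If $k\ge3m$, then (6.1) gives
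$$\frac\delta{m+\delta}>\frac{\delta}{m+1}\ge\frac1{18(m+1)\ln p}.$$
If $m=1$, then (6.2) gives
$$p^{1/(1+\delta)}<p^{1-\delta+\delta^2}\le\Gamma_{p,1,k}\exp\bigl((\ln k)^2/\ln p\bigr).$$
In each case, apply Theorem 2 with $\varepsilon$ small enough to be absorbed by the strict inequality. ∎

The following construction generalises the idea of the subfield example in [FY, §1.2]. Compare also the multicoloured example in [S1, §5].

*Proof of Proposition 4.* Choose distinct $\alpha_2,\dots,\alpha_k\in\mathbb F_p$, and put
$$v_i=\frac{(1,\alpha_i,\dots,\alpha_i^{m-1})^{\mathsf T}}{\prod_{j\ne i}(\alpha_i-\alpha_j)}\in\mathbb F_p^m\qquad(2\le i\le k).$$
Any $m$ of these vectors are independent. By Lagrange interpolation they sum to zero, since $m-1\le k-3$.

Choose $\theta$ such that $1,\theta,\dots,\theta^m$ is a basis of $\mathbb F_q$ over $\mathbb F_p$. Put $w=(\theta,\dots,\theta^m)^{\mathsf T}$ and
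$$M=(\,w,\ v_2-w,\ v_3,\ \dots,\ v_k\,).$$
This matrix is balanced, and its maximal minors that avoid the first two columns are nonzero.

Consider any other maximal minor. If it uses both of the first two columns, add the first to the second. Now exactly one column involves $w$, and the others are $m-1$ independent vectors over $\mathbb F_p$. Expanding along that column gives $\lambda_0+\sum_{j=1}^m\lambda_j\theta^j$, where all $\lambda_j\in\mathbb F_p$ and $(\lambda_1,\dots,\lambda_m)\ne0$. This is nonzero, so $M$ is MDS.

Let $\operatorname{Tr}:\mathbb F_q\to\mathbb F_p$ be the trace, and let $A=(\ker\operatorname{Tr})^n$. Then $|A|=N^{m/(m+1)}$. For a solution in $A$, the $j$-th equation expresses $\theta^j(x_1-x_2)$ as an $\mathbb F_p$-linear combination of $x_2,\dots,x_k$. Also $x_1-x_2\in A$. So each coordinate $\xi$ of $x_1-x_2$ satisfies $\operatorname{Tr}(\theta^j\xi)=0$ for $0\le j\le m$. The trace form is nondegenerate, so $x_1=x_2$. ∎

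## 7. Proof of Theorem 5

Use Section 2 with $V=G$ and $h=p$. By Lemma 7, $A$ contains a $2p$-fold set $B$. Fix $a\in B$. At least $2p-1$ of the disjoint spanning subsets of $B$ avoid $a$. They give functions
$$g_1,\dots,g_{p-1},\ z_1,\dots,z_p:\ B\to\mathbb F_p$$
with pairwise disjoint supports, each congruent to $1_{\{a\}}$ modulo $U(B)$.

Consider the multilinear form
$$T(f_1,\dots,f_p)=\sum_{y\in B^p,\ My=0}\ \prod_if_i(y_i).$$
It is invariant under cyclic shifts, it vanishes on $U(B)^p$ by Lemma 6, and $T(1_{\{a\}},\dots,1_{\{a\}})=1$. Suppose that $A$ has no solution with distinct entries. Then $T$ also vanishes on any $p$ functions with pairwise disjoint supports.

Define a $p$-linear form $\widetilde T$ on the $\mathbb F_p$-space with formal basis $\mathbf a,\mathbf g,\mathbf z_1,\dots,\mathbf z_p$ as follows. Put $\widetilde T(\mathbf g,\dots,\mathbf g)=0$. For any other tuple of basis symbols, let $I\subsetneq[p]$ be the set of positions of $\mathbf g$. Substitute $1_{\{a\}}$ for $\mathbf a$, substitute $z_j$ for $\mathbf z_j$, and substitute $g_{\phi(i)}$ in each position $i\in I$. Then average the value of $T$ over all injections $\phi:I\to[p-1]$. The number of such injections is prime to $p$, so this average is defined. The form $\widetilde T$ is also invariant under cyclic shifts.

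Suppose that $\mathbf w_i\in\{\mathbf g,\mathbf z_i\}$ for each $i$, and that not all $\mathbf w_i$ equal $\mathbf g$. Then
$$\widetilde T(\mathbf w_1,\dots,\mathbf w_p)=0,\qquad\widetilde T(\mathbf w_1-\mathbf a,\dots,\mathbf w_p-\mathbf a)=0 .\tag{7.1}$$
The first identity holds because the supports are disjoint. For the second, note that a uniform injection restricts to a uniform injection on any subset. By multilinearity, the expression is therefore an average of values of $T$ on $U(B)^p$.

Now expand $\Lambda=\widetilde T(\mathbf g-\mathbf z_1,\dots,\mathbf g-\mathbf z_p)$ in two ways. The first identity in (7.1) gives
$$\Lambda=\widetilde T(\mathbf g,\dots,\mathbf g)=0.$$
Writing $\mathbf g-\mathbf z_i=(\mathbf g-\mathbf a)-(\mathbf z_i-\mathbf a)$, the second identity gives
$$\Lambda=\widetilde T(\mathbf g-\mathbf a,\dots,\mathbf g-\mathbf a).$$
In the expansion of this last expression, the terms involving both $\mathbf g$ and $\mathbf a$ fall into cyclic orbits of size $p$, and so contribute zero. Therefore
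$$\Lambda=\widetilde T(\mathbf g,\dots,\mathbf g)+(-1)^p\,\widetilde T(\mathbf a,\dots,\mathbf a)=-1,$$
a contradiction. ∎
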